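\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\K}{\hat{\mathcal{K}}_{3,1}}
\newcommand{\SP}{\mathcal{SP}_{3,1}}
\newcommand{\Gen}{\mathcal{TH}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Unsplicing knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budney proved that the space of long knots in $\Real^3$ is, up to $O_2$-equivariant homotopy-equivalence, the free algebra over the splicing operad on the torus and hyperbolic knots. A direct proof is given, by showing that the ways of writing a given knot as a splice form a contractible space. Such an expression consists of the innermost pieces of the JSJ-decomposition together with a stack of balls around them. The space of stacks is contractible by an induction and one innermost-disc argument. No knowledge of the homotopy type of the operad, or of spaces of unlinks, is needed. The equivariant homotopy types of the generators are also recovered, without putting knots into maximally symmetric positions.
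\end{abstract}

\section{Introduction}

Schubert \cite{Sch} observed that disjoint non-trivial knot exteriors in $S^3$ can be enclosed in disjoint balls. Applied to the innermost pieces of the JSJ-decomposition, this shows that every non-trivial knot is obtained from a link by tying torus and hyperbolic knots into it. Budney \cite{Bud} made the operation of tying-in into an action of an operad $\SP$ on the space $\K$ of zero-framed long knots. His main result \cite[Theorem 5.4]{Bud} is that the action is free: $\K\simeq\SP(\Gen)$ as $O_2$-spaces, where $\Gen$ is the subspace of torus and hyperbolic knots. The same theorem identifies the $O_2$-homotopy type of $\Gen$. It extends his work on connect-sums \cite{Cubes}, and the recursive descriptions of knot spaces in \cite{HatKnots,KS}.

Budney's proof determines both sides and compares them. A linearization theorem for splicing diagrams and the Brendle--Hatcher theorem on unlinks \cite{BH} identify the operad with a space of links. The components of both sides are matched using the splice decomposition \cite{BudJSJ}, and are expressed as bundles of classifying spaces of diffeomorphism groups. The comparison is then repeated for fixed-point sets. The $O_2$-action on $\Gen$ is found from maximal symmetry positions, which come from the elliptization theorem, by an equivariant stereographic projection and a further linearization. We know of no other proof.

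This paper proves the whole statement, as Theorem \ref{main}, by looking at the fibres of the splicing map instead. To write a knot as a splice one chooses a position $C$ for the innermost JSJ pieces, and then a ball around each piece. The balls may overlap. They carry heights, and each ball has to avoid the pieces belonging to higher balls. The first choice is contractible by the theorem of Hatcher and Ivanov on incompressible surfaces. The new step is Theorem \ref{stacks}, that the second choice is contractible. The reason is that a sphere separating the components of $C$ breaks the problem into two smaller, independent copies of itself, while the lowest ball of any stack supplies such a sphere. This argument is the same with or without a symmetry.

None of the steps in the second paragraph is used. From \cite{Bud} we take only the operad and its action. The proof still rests on the Smale conjecture and other classical theorems about $3$-manifolds, which are stated in Section \ref{exteriors}. Most of that section concerns involutions, and can be skipped by a reader who wants only an ordinary homotopy-equivalence.

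Several ideas are borrowed. The shrinking of diagrams is a variant of \cite[Proposition 3.9]{Bud}, and recording heights reverses the passage from little cubes to overlapping cubes in that paper. Our model $A/K$ for the generators is Budney's space $F\hat L/B_L$. Sphere complexes and their contraction by surgery are due to Hatcher \cite{HatSph}, and moving one vertex at a time is in the spirit of \cite{HOP}. The closest relatives of Section \ref{stacksec} are the systems of separating spheres of Brendle--Hatcher \cite{BH}, Boyd--Bregman \cite{BB} and Boyd--Bregman--Steinebrunner \cite{BBS}. Comparing a space with a discrete complex through a microfibration is a technique of Galatius and Randal-Williams \cite{GRW}.

\section{Splicing diagrams}

This section recalls the objects in the theorem and sets up a convenient model for the space of knots.

Let $B=[-1,1]\times D^2\subset\Real^3\subset S^3=\Real^3\cup\{\infty\}$, and call $[-1,1]\times S^1$ the \emph{rim} of $B$. Let $G\cong O_2$ be the group of rotations of $\Real^3$ about the origin that preserve the long axis $\Real\times\{0\}$. Fix a half-turn $\tau\in G$ reversing the long axis. The letter $H$ always denotes the trivial group or $\langle\tau\rangle$. Every other closed subgroup of $G$ is conjugate to $\langle\tau\rangle$ or contains a non-trivial element of $SO_2$. A superscript denotes fixed points, or a centralizer in the case of a group. The words \emph{contractible} and \emph{equivalence} are meant in the weak sense, and \emph{homotopy-equivalence} in the strong sense.

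\begin{defn}[\cite{Bud}]
$\K$ is the space of zero-framed embeddings $f:\Real\times D^2\to\Real\times D^2$ that are the identity outside $B$. The group $G$ acts by conjugation. $\Gen$ is the subspace of non-trivial torus knots and hyperbolic knots.

A \emph{diagram} $L=(L_0,\dots,L_k)$ consists of $L_0\in\K$, orientation-preserving embeddings $L_1,\dots,L_k:B\to B$ called \emph{pucks}, and a linear order on the pucks. Near each point of $L_j((-1,1)\times S^1)$, the images of $L_0$ and of the pucks preceding $L_j$ must lie in $L_j(B)$. Two orders are identified if they agree on all pairs of pucks with overlapping interiors. In formulas we number the pucks in order. Write $L_i.f$ for $L_ifL_i^{-1}$ extended by the identity. The \emph{splice} is
\[ L.(f_1,\dots,f_k)=(L_k.f_k)\cdots(L_1.f_1)\,L_0\in\K. \]
We need only the operad compositions with a one-puck diagram $J=(J_0,J_1)$. The diagram $J.L$ has knot $J.L_0$ and pucks $J_1L_i$. The diagram $L.(J,\dots,J)$ has knot $L.(J_0,\dots,J_0)$ and pucks $(L_k.J_0)\cdots(L_{i+1}.J_0)L_iJ_1$.

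The \emph{link} of $L$ consists of the closure of $L_0(\Real\times\{0\})$ and the circles $L_i(\{0\}\times S^1)$. If these touch, one first shrinks the diagram as below. Call a link \emph{admissible} if it is non-split and every incompressible torus in its exterior separates its components. For $k\geq1$, $\SP(k)$ is the space of diagrams with admissible link. It is a union of path components of the space of diagrams. The group $\Sigma_k\wr G$ permutes and precomposes the pucks, and $g\in G$ sends $L$ to $(gL_0g^{-1},gL_1,\dots,gL_k)$.
\end{defn}

Let $V\subset S^3$ be a round tubular neighbourhood of the great circle formed by the long axis and $\infty$, thin enough to miss the rim. Put $T=\partial V$ and $U=S^3\setminus\Int V$, so that $U$ is a solid torus containing the rim. Let $A\cong(S^1\times S^1)\rtimes\{\pm1\}$ be the stabilizer of $V$ in $SO_4$. Then $G$ is the stabilizer of $\infty$ in $A$. Fix a round ball $B^+$ about the origin with $B\cup U$ in its interior.

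Choose a scaling $\lambda$ with $\lambda B^+\subset\frac12B$. Let $R(x,v)=(x,\rho(x)v)$, where $\rho:\Real\to(0,1]$ is smooth, even, equal to $1$ for $|x|\geq1$, and so small on $[-\frac12,\frac12]$ that $R(\Real\times D^2)$ misses $\lambda U$. The \emph{shrinking diagram} is $S=(R,\lambda)$. There is a path $S_u$ of diagrams from the identity to $S$: thin the knot, then shorten the puck, then narrow it. All the entries of $S_u$ commute with $G$.

\begin{defn}
$\E_*$ is the space of zero-framed embeddings $e:V\to S^3$ that fix $\infty$ and have symmetric positive-definite derivative there. $\E\subset\E_*$ consists of those that are the identity outside $B^+$. The exterior of $e$ is $C(e)=S^3\setminus e(\Int V)$.

For $f\in\K$ let $\bar f:S^3\to S^3$ be $f$ on $B$ and the identity elsewhere. It is injective, and smooth away from the rim. Define $G$-maps $\cl:\K\to\E$ and $\op:\E\to\K$ by
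\[ \cl(f)=\bar f|_V,\qquad \op(e)=\lambda e\lambda^{-1}R. \]
\end{defn}

\begin{lem}\label{models}
The composite $\op\circ\cl$ is $G$-homotopic to the identity. The maps $\cl:\K\to\E$ and $\E\subset\E_*$ are equivalences on the fixed points of every closed subgroup of $G$.
\end{lem}

\begin{proof}
We have $\op(\cl f)=S.f$, so $S_u.f$ is the required homotopy. Restriction to the ball $S^3\setminus\Int B^+$ fibres $\E_*$ over a contractible space with fibre $\E$, and likewise on fixed sets. So $\E\subset\E_*$ is an equivalence. It remains to homotope $\cl\circ\op:\E\to\E_*$ to this inclusion.

We have $\cl(\op e)=\lambda e\psi$, where $\psi=\lambda^{-1}\bar R|_V:V\to V$ is a $G$-embedding preserving the core. By uniqueness of tubular neighbourhoods there is a path of $G$-embeddings $\psi_u:V\to V$ from the identity to $\psi$. Being equivariant, they fix $\infty$ with positive diagonal derivative. Thus $\lambda^ue\psi_u$ is a $G$-homotopy in $\E_*$.
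\end{proof}

\section{Knot exteriors and half-turns}\label{exteriors}

This section lists the classical results we use and draws two consequences. Restriction maps between spaces of embeddings are fibre bundles \cite{Pal}, and tubular neighbourhoods with a given $1$-jet form a contractible space. We use these facts, and their equivariant versions, freely. $\Diff_\partial$ denotes diffeomorphisms agreeing with the identity to infinite order along the boundary. For a torus, or a manifold bounded by one, $\Diff^\pm$ denotes the diffeomorphisms acting by $\pm1$ on the first homology of that torus.

\begin{enumerate}
\item[(C1)] Let $Q$ be a compact, connected, orientable, irreducible $3$-manifold with non-empty boundary. The components of $\Diff_\partial Q$ are contractible. So are those of the space of two-sided incompressible surfaces in $Q$ with a given boundary \cite{HatHaken,HatSmale,Iv}. (For disconnected surfaces, cut along one component at a time.) An element of $\Diff_\partial Q$ homotopic to the identity rel $\partial Q$ is isotopic to it \cite{Wal}. In particular $\Diff_\partial Q$ is contractible for a ball or a solid torus.

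\item[(C2)] Let $M$ be a non-trivial knot exterior. Its JSJ pieces with connected boundary are exteriors of torus or hyperbolic knots. An incompressible torus in $M$ that is not isotopic to a boundary component of a piece bounds the exterior of a composite knot \cite[VI.3.4]{JS}, \cite{Th}.

\item[(C3)] Suppose this $M$ is $\tau$-invariant. An invariant set of JSJ tori, possibly empty, extends to an invariant JSJ family, and an invariant boundary-parallel torus cuts off an equivariant collar \cite[\S8]{MS}. Any two invariant JSJ families are equivariantly isotopic, by uniqueness of the characteristic splitting of the orbifold $M/\tau$ \cite{BS}.

\item[(C4)] A compact reducible $3$-manifold with an involution contains a sphere that bounds no ball and is equal to or disjoint from its image \cite{MSY}. An orientation-preserving involution of $S^3$ or $D^3$ with a fixed point is conjugate to a half-turn \cite{WalInv}.

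\item[(C5)] Let $Y$ be the exterior of a trivial, torus or hyperbolic knot. For a suitable zero-framed identification $\partial Y=T$, there is a closed subgroup $K\subset A$ whose action extends over $Y$ so that $K\to\Diff^\pm Y$ is an equivalence. In the three cases $K$ is respectively $A$, a copy of $O_2$ containing the Seifert circle action, and the finite group of orientation-preserving isometries \cite{HatKnots,HM}. Every involution in $\Diff^\pm Y$ with a fixed point is conjugate in that group to an element of $K$, by \cite{Har}, \cite{MS} and \cite{BP} respectively.

\item[(C6)] The inclusion $A^H\to(\Diff^\pm T)^H$ is an equivalence. This is the standard description of the diffeomorphism groups of the torus and of the sphere with four marked points \cite{EE}, \cite[\S2.2]{FM}.

\item[(C7)] If $Q$ is as in (C1), has boundary of genus two, and contains no incompressible torus, then $Q=(\mathbb H^3\cup\Omega)/\Gamma$ for a convex cocompact Kleinian group $\Gamma$ \cite{Th,MB}. A conformal automorphism of $\Omega$ that normalizes $\Gamma$ is a M\"obius transformation \cite[Theorem 8.1]{Mar}.
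\end{enumerate}

Suppose $Y\subset S^3$ is a $\tau$-invariant ball or knot exterior whose boundary meets the circle $\Fix\tau$. Then $\partial Y/\tau$ is a sphere in $S^3/\tau\cong S^3$, so $Y/\tau$ is a ball, containing one or two branch arcs. Let $Q(Y)$ be the exterior of these arcs. It is irreducible by Alexander's theorem, since the arcs reach the boundary.

\begin{lem}\label{rigid}
If such a $Y$ is a ball, or the exterior of a trivial, torus or hyperbolic knot, then $(\Diff_\partial Y)^\tau$ is contractible.
\end{lem}

\begin{proof}
An element of this group cannot twist the normal bundle of a fixed arc, because it preserves linking numbers in the ball $Y/\tau$. So the group is equivalent to the subgroup fixing a tubular neighbourhood of the arcs. That subgroup is a union of components of $\Diff_\partial Q$, where $Q=Q(Y)$. Since $Q$ is aspherical with connected boundary, by (C1) it suffices to show that every $\phi\in\Diff_\partial Q$ acts trivially on $\pi_1Q$. If $Y$ is a ball then $Q$ is a solid torus by (C4), and this is clear.

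In the other cases, suppose first that $Q$ contains an incompressible torus. It bounds a region in $\Int Q$, with preimage $Z\subset Y$. If $Y\setminus\Int Z$ is reducible, (C4) puts a component of $Z$ inside a ball of $Y$ that is equal to or disjoint from its image. The complement of $\Fix\tau$ in that ball has cyclic fundamental group, which contradicts incompressibility. If $Y\setminus\Int Z$ is irreducible, then its boundary is incompressible, as it consists of at least two tori. So $\partial Z$ is incompressible in $Y$, and $Z$ is the complement of a collar of $\partial Y$. Then $\tau$ acts by $-1$ on $H_1\partial Z$ and has a fixed point on $\partial Z$, again a contradiction.

So (C7) applies. Lift $\phi$ so as to fix a point of $\Omega$. On $\Omega$ the lift covers the identity, so it is conformal, and it is the identity on one component. Being a M\"obius transformation, it is the identity on all of $\Omega$. Hence it commutes with $\Gamma=\pi_1Q$.
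\end{proof}

\begin{defn}
A \emph{hole} is a submanifold of $\Real^3$ diffeomorphic to the exterior of a non-trivial torus knot or a hyperbolic knot. A \emph{leaf} of a knot exterior $M$ is a hole in $\Int M$ whose boundary is incompressible in $M$. A \emph{full set of leaves} is a maximal collection of disjoint leaves.
\end{defn}

\begin{prop}\label{leaves}
If $e\in\E^H$ is a non-trivial knot, the space of $H$-invariant full sets of leaves in $M=C(e)$ is contractible.
\end{prop}

\begin{proof}
By (C2), the full sets are the submanifolds of $\Int M$ isotopic to the union of the JSJ pieces with connected boundary. For trivial $H$ the claim now follows from (C1).

For $H=\langle\tau\rangle$ the space is non-empty and connected by (C3). The boundary of an invariant full set $C$ crosses the fixed arcs transversely, and the space of its possible germs at the crossings has contractible components. Fixing the germs, we obtain a component of the space of surfaces in $Q(M)$ with a given boundary. By (C1) it remains to check that these surfaces are incompressible. A compressing disc would lift to two disjoint discs, whose boundaries bound discs $\Delta$ and $\tau\Delta$ in $\partial C$. These cannot be nested and cannot cover a torus, so they are disjoint. Thus $\Delta$ projects to a disc in the surface, a contradiction.
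\end{proof}

\section{The homotopy type of the space of stacks}\label{stacksec}

This section contains the main argument. Throughout, $O\subset\Real^3$ is the interior of an $H$-invariant smooth ball. By (C4) we may identify $O$ equivariantly with $\Real^3$ when convenient.

\begin{defn}
A \emph{knotted ball} in $O$ is a point $b=[P,f]$ of $\Emb^+(B^+,O)\times_G\Gen$, where $\Emb^+$ denotes orientation-preserving embeddings. Its \emph{support} is $|b|=P(B^+)$, and its \emph{hole} is $C(b)=P(C(\cl f))\subset|b|$. A \emph{stack} is a finite unordered collection of knotted balls $b_i$ with \emph{heights} $t_i\in\Real$ such that, for $i\neq j$,
\begin{equation}\label{stackeq}
t_i<t_j\ \Longrightarrow\ |b_i|\cap C(b_j)=\emptyset,\qquad\quad t_i=t_j\ \Longrightarrow\ |b_i|\cap|b_j|=\emptyset.
\end{equation}
This is an open condition, and it makes the holes disjoint. Given a disjoint union of holes $C=C_1\cup\dots\cup C_k\subset O$, let $X(C,O)$ be the space of stacks with exactly these holes.
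\end{defn}

Compactly supported diffeomorphisms of $O$ act on stacks. So the map sending a stack to the union of its holes is a fibre bundle, as is its restriction to $H$-fixed points.

\begin{lem}\label{one}
If $C$ is a single $H$-invariant hole, then $X(C,O)^H$ is contractible.
\end{lem}

\begin{proof}
Take $O=\Real^3$. It suffices to show that $b\mapsto C(b)$ is an equivalence from the $H$-fixed knotted balls to the $H$-invariant holes. Linearizing $P$ and applying Lemma \ref{models} replaces the space of knotted balls by the corresponding components of $SO_3\times_G\E_*$. By polar decomposition, $SO_3\times\E_*$ is the space of all zero-framed, orientation-preserving embeddings $(V,\infty)\to(S^3,\infty)$. Modulo $G$, these components form a bundle over the space of holes. The fibre over $C$ consists of the zero-framed parametrizations of the pointed solid torus $V'=S^3\setminus\Int C$, modulo $G$.

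If $H\neq1$, the unknot $\Fix\tau$ is not a core of the knotted solid torus $V'$. So by (C5) some parametrization commutes with $\tau$. We may assume it respects $\infty$, by applying an element of $A^\tau$ and sliding along a fixed arc. The elements of $G\setminus SO_2$ are all conjugate in $G$. Therefore, for either $H$, the fixed set of the fibre is $\mathcal D^H/G^H$, where $\mathcal D$ is the stabilizer of $\infty$ in $\Diff^\pm V$. Compare the fibrations
\[ G^H\to A^H\to(\text{core of }V)^H,\qquad \mathcal D^H\to(\Diff^\pm V)^H\to(\Int V)^H. \]
The inclusion of bases is an equivalence. So is the inclusion of total spaces, by (C6) and the contractibility of $(\Diff_\partial V)^H$. Hence $\mathcal D^H/G^H$ is contractible.
\end{proof}

Now let $C$ be $H$-invariant with $k\geq2$ components. A sphere in $O\setminus C$ is \emph{essential} if it has components of $C$ on both sides. A \emph{system} is a non-empty, finite, $H$-invariant union of disjoint essential spheres. Let $\mathcal S$ be the simplicial complex whose vertices are the systems and whose simplices are the finite sets of pairwise disjoint systems. The vertices are actual submanifolds, not isotopy classes.

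\begin{lem}\label{spheres}
The complex $\mathcal S$ is contractible.
\end{lem}

\begin{proof}
As $S^3$ contains no incompressible torus, $S^3\setminus\Int C$ has compressible boundary. It has at least two boundary tori, so it is reducible. Take the orbit of a sphere given by (C4). The boundary of an invariant neighbourhood of this orbit, chosen to miss $\infty$, is a system $\Sigma_0$.

We contract the subcomplex spanned by a finite set $\mathcal F$ of systems. Replace $\Sigma_0$ by a generic level of an invariant collar. It then meets each member of $\mathcal F$ transversely, in circles that miss $\Fix\tau$ if $H\neq1$. We induct on the total number of circles. If there are none, the subcomplex lies in the star of $\Sigma_0$.

Otherwise let $D$ be minimal among all discs in $\Sigma_0$ bounded by one of the circles, say with $\partial D\subset\Sigma\in\mathcal F$. By minimality, $\Int D$ misses $\Sigma$, and $D$ misses every member of $\mathcal F$ disjoint from $\Sigma$. If $H\neq1$, then $\tau D$ is equal to or disjoint from $D$. Indeed, otherwise $D\cup\tau D$ would be a sphere in $O$ on which $\tau$ acts freely, whereas $\tau$ preserves its orientation.

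Push all the spheres of $\Sigma$ slightly inwards, or all slightly outwards, towards the side on which $D$ lies. Compress along the orbit of $D$, and discard inessential spheres. Compressing an essential sphere always leaves an essential sphere, so the result is a system $\Sigma'$. It meets $\Sigma_0$ in fewer circles than $\Sigma$ does. It is disjoint from $\Sigma$ and from all the neighbours of $\Sigma$ in $\mathcal F$. Sliding the vertex $\Sigma$ to $\Sigma'$ is therefore a homotopy in $\mathcal S$, and the induction applies.
\end{proof}

We will use the following case of Weiss's lemma on microfibrations \cite[Lemma 2.2]{We}.
\begin{enumerate}
\item[(W)] If $Z\subset Z_1\times Z_2$ is open and all fibres of $Z\to Z_1$ are contractible, then $Z\to Z_1$ is an equivalence.
\end{enumerate}

\begin{thm}\label{stacks}
For every $H$-invariant disjoint union of holes $C\subset O$, the space $X=X(C,O)^H$ is contractible.
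\end{thm}

\begin{proof}
We induct on the number $k$ of holes, for both groups $H$ at once. For $k=0$ the space is a point, and $k=1$ is Lemma \ref{one}. Let $k\geq2$, and write $(b_i,t_i)$ for the member of a stack with hole $C_i$. Call a stack \emph{adapted} to a system $\Sigma$ if, for every ball $\beta\subset O$ bounded by a sphere of $\Sigma$ and every $C_i\subset\beta$,
\begin{enumerate}
\item[(i)] $|b_i|\subset\Int\beta$, and
\item[(ii)] $t_i<t_j$ whenever $C_j\not\subset\beta$ and $|b_j|$ meets $\beta$.
\end{enumerate}
This is an open condition on the stack.

\emph{The systems to which a given $x\in X$ is adapted span a contractible subcomplex of $\mathcal S$.} Consider the balls of $x$ of least height. They form an invariant collection, are pairwise disjoint, and miss all the other holes. Each of them misses every sphere $\partial\beta$ in question: by (i) if its hole is in $\beta$, and by (ii) if not. The boundaries of slight enlargements of these balls form a system to which $x$ is adapted. This system can be made disjoint from any finitely many others to which $x$ is adapted. So every finite subcomplex lies in a cone.

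\emph{The stacks adapted to a given system $\Sigma$ form a contractible subspace $X_\Sigma\subset X$.} Let $\beta$ range over $\overline O$ and the balls bounded by spheres of $\Sigma$. Let $C_\beta$ be the union of the holes for which $\beta$ is the smallest such ball containing them. Each $C_\beta$ has fewer than $k$ components. The space
\[ \Pi=\Big(\prod_\beta X(C_\beta,\Int\beta)\Big)^H \]
has one factor for each orbit of balls $\beta$, namely the fixed set of its stabilizer. So $\Pi$ is contractible by induction.

For holes in different sets $C_\beta$, conditions (i) and (ii) imply \eqref{stackeq}. Hence $X_\Sigma$ is the subspace of $\Pi$ defined by (ii). Let $d_i$ be the number of spheres of $\Sigma$ enclosing $C_i$. For a point of $\Pi$ and a pair $i,j$ as in (ii) we have $d_i>d_j$, because any of our balls containing $C_j$ contains $|b_j|$, so meets $\beta$, so properly contains $\beta$. The flow $t_i\mapsto t_i-ud_i$ on $\Pi$, for $u\geq0$, therefore preserves $X_\Sigma$ and carries every compact set into it. Thus $X_\Sigma\to\Pi$ is an equivalence.

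To finish, topologize the set of simplices of $\mathcal S$ by declaring the subcomplexes open. By McCord \cite{McC}, each subcomplex is then equivalent to its geometric realization. Consider the pairs $(x,\sigma)$ such that $x\in X$ is adapted to the union of the vertices of the simplex $\sigma$. They form an open subset of the product, and we have shown that both projections have contractible fibres. By (W), $X$ is equivalent to $\mathcal S$, which is contractible by Lemma \ref{spheres}.
\end{proof}

\section{Unsplicing classical knots}

This section identifies the fibres of the splicing map with the spaces just studied. Put
\[ E=\bigsqcup_{k\geq1}\SP(k)\times_{\Sigma_k\wr G}\Gen^k, \]
and let $p:E\to\K$ be the splicing map. The first step is to leave some room around each puck, and to trade the order for heights.

\begin{defn}
A \emph{padded diagram} consists of $e_0\in\E$, embeddings $P_1,\dots,P_k\in\Emb^+(B^+,\Int B^+)$ and heights $t_1,\dots,t_k$. Call $P_j(U)$ the \emph{ring} of $P_j$. We require that the rings miss $e_0(V)$, that \eqref{stackeq} holds for the supports $P_i(B^+)$ with rings in place of holes, and that the cores of $e_0(V)$ and the rings form an admissible link. Let $\mathcal P(k)$ be the space of padded diagrams, and put
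\[ E^+=\bigsqcup_{k\geq1}\mathcal P(k)\times_{\Sigma_k\wr G}\Gen^k. \]
Given knots $f_i\in\Gen$, let $h_i$ be $P_i\bar f_iP_i^{-1}$ extended by the identity. Define $p^+:E^+\to\E$ to be $h_k\cdots h_1e_0$, numbering so that $t_1\leq\dots\leq t_k$. Ties do not matter, as the corresponding supports are disjoint.
\end{defn}

\begin{lem}\label{retract}
There are $G$-maps $s:E\to E^+$ and $r:E^+\to E$ with $pr=\op\circ p^+$, and $G$-homotopies $rs\simeq\mathrm{id}$ and $p^+s\simeq\cl\circ p$.
\end{lem}

\begin{proof}
Both maps leave the knots $f_i$ alone. Let $r$ send a padded diagram to the diagram with knot $\op(e_0)$ and pucks $\lambda P_i|_B$, ordered by height. Then $pr=\op\circ p^+$.

Given $L\in\SP(k)$, let $L'=L.(S,\dots,S)$. Its pucks extend to the embeddings
\[ P_i=(L_k.R)\cdots(L_{i+1}.R)\,L_i\lambda:B^+\to B. \]
The image of $L_j.R$ misses $L_j\lambda(U)$, and all the factors are injective. So the ring of $P_j$ misses the images of $e_0=\cl(L_0')$ and of the preceding $P_i$.

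Call $t\in\Real^k$ \emph{suitable} for $L$ if $t_i<t_j$ whenever $i$ precedes $j$ and $P_i(B^+)$ meets $P_j(B^+)$. This does not depend on the order representing $L$. Indeed, for such a pair, $(L_j.R)\cdots(L_{i+1}.R)$ takes an interior point of $L_i(B)$ into the interior of $L_j(B)$. A factor that moves the point takes it into the interior of its own puck. So there is an increasing chain from $i$ to $j$ in which consecutive pucks have overlapping interiors, and $i$ precedes $j$ in every representative.

The suitable $t$ form a non-empty convex set, and each remains suitable for nearby diagrams. The space $\SP(k)$ is paracompact, being the image of a metrizable space under a closed map. A partition of unity gives a continuous suitable $t(L)$, which we make equivariant by averaging. Put $s(L)=(e_0,P_1,\dots,P_k,t(L))$. Then
\[ rs(L)=S.(L.(S,\dots,S)),\qquad p^+s(L,f_1,\dots,f_k)=\cl\big(L'.(f_1,\dots,f_k)\big). \]
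Replacing $S$ by $S_u$ gives both homotopies.
\end{proof}

The second step is a change of coordinates. We record each ball where it lies after the splicing has been done.

\begin{lem}\label{coordinates}
$E^+$ is $G$-homeomorphic to the space of pairs $(e,x)$, where $e\in\E$ is a non-trivial knot and $x$ is a stack in $\Int B^+$ whose holes are a full set of leaves in $C(e)$. In these coordinates $p^+(e,x)=e$.
\end{lem}

\begin{proof}
Put $b_i=[P_i,f_i]$, with $t_1\leq\dots\leq t_k$. The map $h_j$ is a diffeomorphism from the complement of the ring of $b_j$ to the complement of its hole. It is the identity outside $|b_j|$, and it preserves linking numbers because $f_j$ is zero-framed.

For $j=1,\dots,k$ in turn, apply $h_j$ to the knot and to the balls $b_1,\dots,b_{j-1}$. This turns the condition that they miss the ring of $b_j$ into the condition that they miss its hole. It preserves all conditions among these objects. It also preserves their conditions with respect to a later ball $b_l$, because $|b_j|$ misses the ring of $b_l$, and misses $|b_l|$ if $t_j=t_l$. The step leaves $b_j$ unchanged, so it can be undone. After $k$ steps we have the knot $e=h_k\cdots h_1e_0$ and an arbitrary stack whose holes miss $e(V)$. This construction and its inverse are independent of how ties are broken, hence continuous and equivariant.

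Let $C$ be the union of the holes and $M=C(e)$. The map $h_k\cdots h_1$ identifies the exterior of the original link with $W=M\setminus\Int C$. It remains to show that the link is admissible exactly when $C$ is a full set of leaves.

If the link is admissible, $W$ is irreducible with at least two boundary tori, so its boundary is incompressible. Hence the holes are leaves, and $e$ is non-trivial. The boundary of a further leaf would be an incompressible torus in $W$ that does not separate $\partial W$, so the set is full.

Conversely, let $C$ be a full set. A sphere in $W$ bounds a ball in $M$, which can contain no leaf, so $W$ is irreducible. An incompressible torus in $W$ is incompressible in $M$. If it did not separate $\partial W$, it would bound a non-trivial knot exterior in $W$, and by (C2) this would contain a further leaf.
\end{proof}

In \cite{Bud} the space $\SP(0)$ is empty, so the unknot is not a splice. As usual for a free algebra with a unit, we represent it by a base point, which maps to the identity embedding.

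\begin{thm}[Budney]\label{main}
Splicing induces an $O_2$-equivariant homotopy-equivalence
\[ \SP(\Gen)=\{*\}\sqcup\bigsqcup_{k\geq1}\SP(k)\times_{\Sigma_k\wr O_2}\Gen^k\longrightarrow\K. \]
Let $O_2$ act on $S^1$ in the standard way, on $S^0$ by the determinant, and on products diagonally. Then, up to $O_2$-equivariant homotopy-equivalence:
\begin{enumerate}
\item[(a)] the component of a non-trivial torus knot is $S^1$;
\item[(b)] the component of an invertible hyperbolic knot is $S^1\times S^1$, and the union of the components of a non-invertible hyperbolic knot and its inverse is $S^1\times S^1\times S^0$.
\end{enumerate}
\end{thm}

\begin{proof}
The spaces $\K$, $\E$ and $\mathcal P(k)\times\Gen^k$ are invariant open subsets of closed convex sets in Fr\'echet spaces, on which the relevant compact Lie groups act linearly. So they are equivariant ANRs and have the homotopy types of equivariant CW-complexes \cite{Mur}. The same then holds for the quotient $E^+$. By the equivariant Whitehead theorem \cite{Wan}, a $G$-map between such spaces is a $G$-homotopy-equivalence if it is an equivalence on the fixed points of every closed subgroup.

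\emph{Non-trivial knots.} Let $\E'\subset\E$ be the subspace of non-trivial knots. A knot fixed by a non-trivial element of $SO_2$ has its core on the long axis. So such an element has no fixed points in $\E'$, and hence none in $E^+$. On $H$-fixed points, Lemma \ref{coordinates} factors $p^+:E^+\to\E'$ as
\[ (e,x)\longmapsto(e,C)\longmapsto e, \]
where $C$ is the union of the holes of $x$. The first map is a bundle with fibres $X(C,\Int B^+)^H$, so it is an equivalence by Theorem \ref{stacks}. Being a full set of leaves is an open condition on $(e,C)$, so the second map is an equivalence by Proposition \ref{leaves} and (W). Hence $p^+:E^+\to\E'$ has a $G$-homotopy inverse $w$. By Lemmas \ref{models} and \ref{retract}, $r\circ w\circ\cl$ is a $G$-homotopy inverse to $p$ on the non-trivial knots.

\emph{The generators and the unknot.} Let $Y$ and $K$ be as in (C5), and let $\E_Y$ be the union of the components of $\E$ containing this knot and its inverse. Consider pairs $(e,\phi)$, where $e\in\E_Y$ and $\phi:Y\to C(e)$ is a diffeomorphism such that $q=e^{-1}\phi|_T$ lies in $\Diff^\pm T$. They form a principal $\Diff^\pm Y$-bundle over $\E_Y$, and they also fibre over $\Diff^\pm T$. Let $\mathcal N$ be the space of pairs with $q\in A$, modulo $K$. We have $G$-maps
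\[ A/K\xleftarrow{\ \mu\ }\mathcal N\xrightarrow{\ \nu\ }\E_Y. \]
By (C5) and (C6), $\nu$ is an equivalence. After smoothing along $T$, the fibre of $\mu$ over $qK$ is the space of diffeomorphisms $V\cup_qY\to S^3$ that are the identity outside $B^+$. So $\mu$ is an equivalence by (C1).

Each component of $A/K$ is a torus of dimension at most two. If $\tau$ preserves it, it acts by a point reflection, so $(A/K)^\tau$ is finite. At a fixed point we have $\tau q=q\kappa$ with $\kappa\in K$. The fixed points in the fibre of $\mu$ are the diffeomorphisms conjugating $\tau\cup\kappa$ to $\tau$. These exist by (C4), and they form a contractible space by Lemma \ref{rigid} for $B^+$. So $\mu^\tau$ is an equivalence.

The component of $e$ in $\E_Y^\tau$ is the quotient of $(\Diff_\partial B^+)^\tau$ by $(\Diff_\partial C(e))^\tau$, which is contractible by Lemma \ref{rigid}. So $\nu^\tau$ is an equivalence if it is bijective on $\pi_0$. Given $e\in\E_Y^\tau$, (C5) provides $\phi$ with $\phi^{-1}\tau\phi\in K$. This element is conjugate to $\tau$ in $A$, so by (C6) we can arrange $q\in A$ by changing $\phi$ equivariantly in a collar. Thus $\nu^\tau$ is onto. Now suppose the images of $n_0,n_1\in\mathcal N^\tau$ are joined in $\E_Y^\tau$. Since $\nu$ is an equivalence, there is a path $\delta$ from $n_0$ to $n_1$ that is homotopic rel endpoints to $\tau\delta$. The two ends of a lift of $\mu\delta$ to the universal cover are then fixed by the same point reflection. So $\mu(n_0)=\mu(n_1)$, and $n_0$ and $n_1$ lie in one component of $\mathcal N^\tau$.

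For the unknot, $A/K$ is a point, so $\E_Y^H$ is contractible. For a subgroup meeting $SO_2$ non-trivially, the fixed points in $\E_*$ are equivariant tubular neighbourhoods of the core of $V$. These form a contractible space, since the framing is zero and is pinned at $\infty$. By Lemma \ref{models}, the unknot component of $\K$ is $G$-homotopy-equivalent to a point. This completes the proof of the first assertion.

For a non-trivial knot, $K$ meets the meridian circle $SO_2\subset A$ trivially. For a torus knot this is because a Seifert fibre meets a meridian once, and for a hyperbolic knot it is the Smith conjecture \cite{MB}. So subgroups meeting $SO_2$ non-trivially have no fixed points in $A/K$, $\mathcal N$ or $\E_Y$. The Whitehead theorem and Lemma \ref{models} now give a $G$-homotopy-equivalence from $A/K$ to the corresponding components of $\K$.

It remains to identify $A/K$. Let $A_0$ be the identity component of $A$. The torus $A_0/(K\cap A_0)$ contains $SO_2$ as a subgroup. For a torus knot it equals $SO_2$. For a hyperbolic knot we identify it with $S^1\times S^1$ so that $SO_2$ is the diagonal. If $K\not\subset A_0$, that is, if the knot is invertible, this torus is all of $A/K$. Taking a fixed point of $\tau$ as the origin gives the stated actions. If $K\subset A_0$, then $A/K=G\times_{SO_2}(S^1\times S^1)\cong S^1\times S^1\times S^0$.
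\end{proof}

\section{Future directions}

The inductive step of Theorem \ref{stacks} uses only that the holes are connected and that some invariant system of spheres separates them. This suggests two questions.

Budney also decomposes the operad $\SP$ itself as a free product \cite[Theorem 5.13]{Bud}. That is a separate result, and it is neither used nor reproved here.

\begin{prob}
Can the free product decomposition be obtained from stacks whose balls are labelled by diagrams rather than knots?
\end{prob}

Burke and Koytcheff \cite{BK} extend splicing to infection by string links, where the analogues of holes have boundary of higher genus.

\begin{prob}
For which string links does the analogue of Lemma \ref{one} hold, and what freeness statement follows for the infection operad?
\end{prob}

\end{document}
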